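\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\step}[1]{\medskip\begin{center}{\it #1}\end{center}\nopagebreak\smallskip}

\begin{document}

\title{A short proof of the Local Volume Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

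\begin{abstract}
We derive Rangachev's Local Volume Formula from the structure of finite modules over a discrete valuation ring and one exact sequence of local cohomology. The same argument gives its Buchsbaum--Rim form for families of curves. We prove directly that the restricted local volume is finite and is a limit. The original theorem also asserts that the restricted local volume specializes to all fibers over a Zariski open set. We show by an example that this assertion is false, and we prove it for all fibers outside a countable set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many equisingularity conditions say that a certain subscheme of a modification of the total space of a family has no large component in the special fiber. To test such a condition one looks for a number whose jump measures these components. Teissier \cite{Teissier} used the Hilbert--Samuel multiplicity for this purpose, and Gaffney and Kleiman \cite{GK} and Gaffney \cite{Gaffney} used the Buchsbaum--Rim (BR) multiplicity. To treat arbitrary isolated singularities, Rangachev \cite{Ran} introduced a version for families of Fulger's local volume \cite{Fulger} and of the $\varepsilon$-multiplicity of Ulrich and Validashti \cite{UV}, and he computed its jump. Our purpose is to give a short and self-contained proof of his formula.

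The setting is as follows. We work with schemes of finite type over a field $\Bbbk$. Let $Y=\Spec T$ be a regular integral curve with generic point $\eta$; the letters $y$ and $y_0$ always denote closed points of $Y$. Let $X=\Spec R$ be reduced and equidimensional, and let $X\to Y$ have fibers of pure dimension $\dim X-1\geq 1$. Let $S\subset X$ be a closed subscheme, finite over $Y$. Finally, let $c\colon C\to X$ be a projective morphism, where $C$ is reduced of pure dimension $r+1$ and each of its components maps onto a component of $X$. Put $D:=c^{-1}S$.

Fix an embedding $C\subset X\times\PP^u$. Write $\cL:=\cO_C(1)$ and $l:=c_1(\cL)$, and let $\cA=\bigoplus\cA_n$ be the homogeneous coordinate ring, so that $\cA_n=H^0(C,\cL^n)$ for $n\gg0$. For $\dim X\geq 3$ the {\it restricted local volume} at $y$ is
$$\vol_{C_y}(\cL):=\limsup_{n\to\infty}\frac{r!}{n^r}\dim_{k(y)}H^1_S(\cA_n)\otimes_T k(y).$$
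The {\it Local Volume Formula} (LVF) \cite[Thm.\ 4.1]{Ran} states that
$$\vol_{C_{y_0}}(\cL)-\vol_{C_y}(\cL)=\int l^r[D_{\mathrm{vert}}]$$
for all $y\neq y_0$ near $y_0$. Here $[D_{\mathrm{vert}}]$ is the part of the cycle $[C_{y_0}]$ that is supported in $D$. The theorem also states that the volumes are finite limits, and that for $\dim X=2$ the formula holds with BR multiplicities in place of volumes.

Why should the formula hold? Let $t$ be a uniformizer at $y$. The dimension of the fiber at $y$ of a finite $T$-module is its rank plus the dimension of the kernel of $t$. For the module $H^1_S(\cA_n)$ the long exact sequence of local cohomology identifies that kernel with $H^0_S(\cA_n/t\cA_n)$. Hence
\begin{equation}\label{main}
\dim_{k(y)} H^1_S(\cA_n)\otimes_T k(y)=\rk_T H^1_S(\cA_n)+\dim_{k(y)} H^0_S(\cA_n\otimes_T k(y)).
\end{equation}
The rank does not depend on $y$. The last term is an ordinary Hilbert function, and its leading coefficient gives the degree of the vertical cycle at $y$.

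The proof in \cite{Ran} also separates torsion from rank, and it ends with the same Hilbert function. It gets there by embedding $\cA$ in an auxiliary algebra $\cB$ and replacing $H^1_S(\cA_n)$ with $H^0_S(\cB_n/\cA_n)$. That route requires a finiteness theorem for the associated primes of $\cB/\cA$, a comparison of two filtrations, and the computation of the ideal of a residual scheme. The existence of the limit is then deduced from a theorem of Das \cite{Das}, and the case $\dim X=2$ from a separate Excess--Degree Formula. We use none of these, nor any other result of \cite{Ran}.

Two points in the statement of \cite[Thm.\ 4.1]{Ran} must be corrected. First, $S$ has to be finite over $Y$. This is assumed in the introduction of \cite{Ran} and is used in the proof there, but Sct.\ 4 of that paper asks only that $S$ be quasi-finite, which is not enough (Rmk.\ \ref{quasi}). Second, the theorem includes the assertion that $\vol_{C_y}(\cL)$ equals the local volume computed on the fiber $X_y$ for every $y\neq y_0$ in a Zariski neighborhood of $y_0$. We do not prove this, because it is false, even over $\mathbb{C}$ (Ex.\ \ref{counter}). We prove the equality for all $y$ outside a countable set. All the other assertions are proved in full, and without the hypothesis of \cite{Ran} that the points involved be rational.

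Here is the plan of the paper. In Sct.\ \ref{limit} we show that the local volume of a single scheme is a finite limit. As in \cite{Fulger} we compactify. We then bound the sections by restricting them to hyperplanes, and we count them by the semigroup method of Okounkov \cite{Ok}, Lazarsfeld and Musta\c{t}\u{a} \cite{LM}, and Kaveh and Khovanskii \cite{KK}, in the form given to it by Cutkosky \cite{Cut}. In Sct.\ \ref{formula} we prove the LVF. In Sct.\ \ref{jumps}, which is not needed for the proof, we give the two counterexamples.

\section{Finiteness and convergence of local volumes}\label{limit}

In this section there is no base curve, and the letters $X$, $S$ and $C$ refer to the data of Thm.\ \ref{exists}. That theorem will be applied to the generic fiber of our family. We begin with a standard count of lattice points (cf.\ \cite[Prp.\ 2.1]{LM} and \cite[Cor.\ 1.16]{KK}). The argument goes back to Khovanskii \cite{Kh}.

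\begin{lemma}\label{semigroup}
Let $\Gamma\subset\ZZ^r\times\ZZ_{>0}$ be a semigroup that generates the group $\ZZ^{r+1}$. Put $\Gamma_n:=\{\alpha\mid(\alpha,n)\in\Gamma\}$. Then $\#\Gamma_n/n^r$ has a limit in $[0,\infty]$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\mathbb{R}^r$ be the convex hull of $\bigcup_n\frac1n\Gamma_n$. Take elements $\gamma_1,\dots,\gamma_s\in\Gamma$ that generate $\ZZ^{r+1}$. Let $\sigma$ be the cone they span, and let $P$ be its slice at height one. A lattice point of $\sigma$ is a combination of the $\gamma_i$ with nonnegative integer coefficients, plus one of the finitely many lattice points of $\sum[0,1]\gamma_i$. Each of the latter is an integer combination of the $\gamma_i$. So for large $b$ we have
$$b(\gamma_1+\dots+\gamma_s)+(\sigma\cap\ZZ^{r+1})\subset\Gamma,$$
and therefore $\liminf\#\Gamma_n/n^r\geq\vol P$. As the set of $\gamma_i$ grows, the polytopes $P$ exhaust $\Delta$. Thus $\liminf\#\Gamma_n/n^r\geq\vol\Delta$, and we are done if $\vol\Delta=\infty$. Otherwise $\Delta$ is bounded, being convex with nonempty interior, and the inclusion $\Gamma_n\subset n\Delta\cap\ZZ^r$ gives $\limsup\#\Gamma_n/n^r\leq\vol\Delta$.
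\end{proof}

\begin{theorem}\label{exists}
Let $X$ be an affine scheme of finite type over an infinite field $K$, and let $S\subset X$ be a finite set of closed points. Let $C\subset X\times\PP^u$ be a reduced closed subscheme of pure dimension $r$, and put $\cL:=\cO_C(1)$. Assume that the image in $X$ of each component of $C$ has dimension at least $2$. Then
$$\lim_{n\to\infty}\frac{r!}{n^r}\dim_K H^1_S\bigl(H^0(C,\cL^n)\bigr)$$
exists and is finite.
\end{theorem}

\begin{proof}
Embed $X$ in $\mathbb{A}^N$. Let $\overline C$ be the closure of $C$ in $\PP^N\times\PP^u$, and let $\pi\colon\overline C\to\PP^N$ be the projection. The very ample sheaf $\cO_{\overline C}(1,1)$ extends $\cL$, and we denote it by $\cL$ too. Put $\mathcal{H}:=\pi^*\cO(1)$ and $W:=\overline C-\pi^{-1}S$. Then $W$ is dense in $\overline C$.

Since $X$ is affine, $H^1_S(H^0(C,\cL^n))$ is the cokernel of $H^0(C,\cL^n)\to H^0(C\cap W,\cL^n)$. For $n\gg0$ we have $H^1(\overline C,\cL^n)=0$, so the Mayer--Vietoris sequence of $\overline C=C\cup W$ gives
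$$H^1_S\bigl(H^0(C,\cL^n)\bigr)\simeq H^0(W,\cL^n)/H^0(\overline C,\cL^n).$$
Now $h^0(\overline C,\cL^n)$ is eventually a polynomial of degree $r$. It remains to show that $h^0(W,\cL^n)/n^r$ is bounded and converges.

\step{Boundedness}

A section on $W$ is determined by its restrictions to the components, so here we may assume that $\overline C$ is integral. For an $(r-1)$-cycle $Z$ on $\overline C$ put $\delta(Z):=\int c_1(\mathcal{H})c_1(\cL)^{r-2}[Z]$. Suppose $Z$ is a prime divisor. If $\pi(Z)$ is a point, then $\delta(Z)=0$. Otherwise a general hyperplane of $\PP^N$ cuts out a nonzero effective divisor on $Z$, so $\delta(Z)\geq1$.

As $K$ is infinite, we can choose hyperplanes $\Pi_0,\Pi_1,\dots$ in $\PP^N$ such that $\Pi_i$ misses $S$ and contains neither $\pi(\overline C)$ nor a component of $\Pi_j\cap\pi(\overline C)$ for any $j<i$. The Cartier divisor $F_i:=\pi^{-1}\Pi_i$ lies in $W$. Pick a component $Z_i$ of $F_i$ that maps onto a component of $\Pi_i\cap\pi(\overline C)$. The $Z_i$ are distinct, and $\delta(Z_i)\geq1$ because $\dim\pi(\overline C)\geq2$.

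View a nonzero $s\in H^0(W,\cL^n)$ as a rational section on $\overline C$. Then $\delta(\operatorname{div}s)=an$, where $a:=\int c_1(\mathcal{H})c_1(\cL)^{r-1}[\overline C]$. The poles of $s$ lie over $S$, so they contribute nothing to $\delta(\operatorname{div}s)$. Hence $s$ vanishes on at most $an$ of the $Z_i$. In other words, the restriction map
$$H^0(W,\cL^n)\longrightarrow\bigoplus_{i=0}^{an}H^0(F_i,\cL^n)$$
is injective. Once $n$ is so large that $H^1(\overline C,\cL^n\otimes\mathcal{H}^{-1})=0$, every summand has dimension $h^0(\overline C,\cL^n)-h^0(\overline C,\cL^n\otimes\mathcal{H}^{-1})=O(n^{r-1})$. Thus $h^0(W,\cL^n)=O(n^r)$.

\step{Convergence}

We follow Cutkosky's method \cite{Cut} for reduced schemes over arbitrary fields. Let $W_1,W_2,\dots$ be the components of $W$. Let $G^i_n\subset H^0(W_i,\cL^n)$ consist of the restrictions of those sections on $W$ that vanish on $W_1,\dots,W_{i-1}$. Since $W$ is reduced, $h^0(W,\cL^n)=\sum_i\dim G^i_n$. So we fix $i$ and show that $\dim G^i_n/n^r$ converges.

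Choose a regular closed point $x\in W_i$. Successive orders of vanishing along a regular system of parameters at $x$ define a valuation $v$ of $K(W_i)$. Its value group is $\ZZ^r$, ordered lexicographically, and its residue field is $k(x)$. Fix $s_0\in H^0(\overline C,\cL)$ that is nonzero on $W_i$, and put $v(s):=v(s/s_0^n)$ for a section $s$ of $\cL^n$. The set
$$\Sigma:=\{(v(g),n)\mid n\geq1,\ g\in H^0(W,\cL^n),\ g|_{W_i}\neq0\}$$
generates $\ZZ^{r+1}$. Indeed, it contains $(0,1)$, and by very ampleness every rational function on $W_i$ is a quotient of two global sections of some $\cL^n$.

For $\alpha\in\ZZ^r$ and $n,j\geq1$ put
$$\mu(\alpha,n):=\dim_K\frac{\{s\in G^i_n\mid v(s)\geq\alpha\}}{\{s\in G^i_n\mid v(s)>\alpha\}},\qquad
\Gamma^j:=\{(\alpha,n)\mid\mu(\alpha,n)\geq j\}.$$
The quotient embeds in $k(x)$, so
$$\dim G^i_n=\sum_\alpha\mu(\alpha,n)=\sum_{j=1}^{[k(x):K]}\#\Gamma^j_n.$$
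If $g\in H^0(W,\cL^m)$ is nonzero on $W_i$, then multiplication by $g$ shows that $\mu(\alpha+v(g),n+m)\geq\mu(\alpha,n)$. Thus $\Gamma^j+\Sigma\subset\Gamma^j\subset\Sigma$. So each $\Gamma^j$ is either empty or a semigroup that generates $\ZZ^{r+1}$, and Lem.\ \ref{semigroup} applies.
\end{proof}

\section{The Local Volume Formula}\label{formula}

We return to the setting of the introduction. Dimensions and degrees over a point $y$ are taken over $k(y)$. The ring $\cA$ is reduced, and its minimal primes lie over minimal primes of $R$, which lie over $\eta$. Hence $\cA$ is torsion free over $R$ and over $T$, and $C_y$ is a Cartier divisor of pure dimension $r$. Define the {\it vertical cycle} at $y$ and its degree by
$$V_y:=\sum_Z\length(\cO_{C_y,Z})\,[Z],\qquad \deg V_y:=\int l^rV_y,$$
where $Z$ runs through the components of $C_y$ contained in $D$. Since $\dim D\leq r$, these are the $r$-dimensional components of $D$ that lie over $y$. So $V_y=0$ for all but finitely many $y$. Fix $y_0$; then $[D_{\mathrm{vert}}]=V_{y_0}$. Let $U$ be the affine open set obtained by removing from $Y$ the points $y\neq y_0$ with $V_y\neq0$.

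Two assertions of the theorem refer to an additional datum, a standard graded $R$-algebra $\cB$. It contains $\cA$ as a graded subalgebra, it lies in the total ring of fractions of $\cA$, and it satisfies $\operatorname{ht}(\mathfrak{m}\cB)\geq2$ for every maximal ideal $\mathfrak{m}$ of $R$. The algebras allowed in \cite[Thm.\ 4.1]{Ran} have these properties. Let $\overline{\cA}$ be the integral closure of $\cA$ in $\cB$. Put $\cB(y):=\cB\otimes_Tk(y)$, and let $\cA(y)$ be the image of $\cA$ in $\cB(y)$. The restricted local volume is said to {\it specialize} at $y$ if
$$\vol_{C_y}(\cL)=\limsup_{n\to\infty}\frac{r!}{n^r}\dim H^1_{S_y}(\cA_n(y)).$$

Let $D(y)$ be the exceptional divisor of the blowup of $\Proj\cB(y)$ along the ideal $\cA_1(y)\cB(y)$. Let $l_y$ and $l'_y$ be the pullbacks to the blowup of the hyperplane classes of $\Proj\cA(y)$ and $\Proj\cB(y)$. If $\cB$ is integral over $\cA$ away from $S$, then $D(y)$ lies over $S_y$, and the BR multiplicity is defined, as in \cite[Sct.\ 5]{KT}, by
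$$e(\cA(y),\cB(y)):=\sum_{a=0}^{r-1}\int l_y^{\,a}\,(l'_y)^{r-1-a}[D(y)].$$

\begin{theorem}[Local Volume Formula]\label{LVF}
In the setting above:
\begin{enumerate}
\item[\rm(i)] If $\dim X=2$ and $S=\operatorname{Supp}_R(\cB/\overline{\cA})$, then for every $y\in U-\{y_0\}$
$$e(\cA(y_0),\cB(y_0))-e(\cA(y),\cB(y))=\int l^r[D_{\mathrm{vert}}].$$
\item[\rm(ii)] If $\dim X\geq3$, then $\vol_{C_y}(\cL)$ is a finite limit for every $y\in Y$, and for every $y\in U-\{y_0\}$
$$\vol_{C_{y_0}}(\cL)-\vol_{C_y}(\cL)=\int l^r[D_{\mathrm{vert}}].$$
Moreover, the restricted local volume specializes at all but countably many $y$.
\end{enumerate}
\end{theorem}

\step{Proof}

When working at one point $y$ we shrink $Y$ so that the ideal of $y$ has a generator $t$. We write $M[t]$ for the kernel of $t$ on a module $M$. If $M$ is a finite $T$-module, then
\begin{equation}\label{dvr}
\dim M/tM=\rk_TM+\dim M[t],
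\end{equation}
because $M\otimes_T\cO_{Y,y}$ is a direct sum of cyclic modules. We shall apply (\ref{dvr}) once for each part of the theorem. In both cases the last term is computed by the following proposition.

\begin{proposition}\label{hilbert}
Let $\cN$ be a finitely generated graded $\cA$-module without $T$-torsion whose sheaf $\widetilde{\cN}$ has rank one on each component of $C$. Then
$$\dim H^0_S(\cN_n/t\cN_n)=\deg V_y\cdot\frac{n^r}{r!}+O(n^{r-1}).$$
\end{proposition}

\begin{proof}
The graded $\cA$-module $H^0_S(\cN/t\cN)$ is finitely generated, and it is killed by $t$ and by a power of the ideal of $S$. So for large $n$ the left side is the Hilbert polynomial of a coherent sheaf supported on $D\cap C_y$, which is projective over $k(y)$ of dimension at most $r$. At the generic point of an $r$-dimensional component $Z$ of $D\cap C_y$, the stalk of this sheaf is all of $\widetilde{\cN}_Z/t\widetilde{\cN}_Z$. We must check that its length is that of $\cO_{C_y,Z}$. For $\cN=\cA$ there is nothing to check. In general, since $t$ is a nonzero divisor on $\widetilde{\cN}_Z$, \cite[Lem.\ A.2.7]{Ful} gives
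$$\length(\widetilde{\cN}_Z/t\widetilde{\cN}_Z)=\sum_{\mathfrak{p}}\length(\widetilde{\cN}_{\mathfrak{p}})\cdot\length(\cO_{C,Z}/(\mathfrak{p},t)),$$
where $\mathfrak{p}$ runs through the minimal primes of the one-dimensional ring $\cO_{C,Z}$. The right side is the same for $\cN$ as for $\cA$.
\end{proof}

\step{Fibers of dimension at least two}

Suppose $\dim X\geq3$. We first check that $H^1_S(\cA_n)$ is finite over $T$. The torsion-free $R$-module $\cA_n$ embeds in a finite direct sum of copies of the normalization $R'$ of $R$. Since $S$ has codimension at least $2$, we have $H^0(X-S,R')=R'$, and this is a finite $R$-module. Hence $H^0(X-S,\cA_n)$ is finite over $R$, and so is its quotient $H^1_S(\cA_n)$. The latter is supported on $S$, so it is finite over $T$.

Because $H^0_S(\cA_n)=0$, the sequence $0\to\cA_n\xrightarrow{t}\cA_n\to\cA_n/t\cA_n\to0$ yields
$$H^1_S(\cA_n)[t]\simeq H^0_S(\cA_n/t\cA_n).$$
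So (\ref{dvr}) gives the identity (\ref{main}).

Local cohomology commutes with localization. Thus the rank in (\ref{main}) is the dimension of $H^1_{S_\eta}(\cA_n\otimes_Tk(\eta))$ over the infinite field $k(\eta)$. The scheme $C_\eta$ is reduced of pure dimension $r$, and its components have images of dimension $\dim X-1\geq2$ in $X_\eta$. By Thm.\ \ref{exists} the rank, multiplied by $r!/n^r$, has a finite limit, which we call $\vol_{C_\eta}(\cL)$. Now (\ref{main}) and Prp.\ \ref{hilbert} show that, for every $y$, the volume $\vol_{C_y}(\cL)$ is a finite limit and
$$\vol_{C_y}(\cL)=\vol_{C_\eta}(\cL)+\deg V_y.$$
This proves the formula in (ii).

\step{Specialization}

Keep $\dim X\geq3$. Choose a nonzero divisor $f\in\cA$ with $\cB\subset\cA_f$, and discard the finitely many $y$ that lie under an associated prime of $\cA/f\cA$. For the remaining $y$, the element $t$ is a nonzero divisor modulo $f$, and hence $f$ is a nonzero divisor modulo $t$. So the map $\cA/t\cA\to\cA_f/t\cA_f$ is injective. It factors through $\cB(y)$. Therefore
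\begin{equation}\label{image}
\cA(y)=\cA\otimes_Tk(y)\quad\text{for all but finitely many }y.
\end{equation}
For these $y$ the long exact sequence used above continues as
$$0\to H^1_S(\cA_n)\otimes_Tk(y)\to H^1_{S_y}(\cA_n(y))\to H^2_S(\cA_n)[t]\to0.$$
The \v{C}ech complex shows that $H^2_S(\cA)=\bigoplus_nH^2_S(\cA_n)$ is a countably generated $T$-module. So it has only countably many associated primes. If $y$ is not among them, then the last term vanishes for all $n$. This finishes the proof of (ii).

\step{Fibers of dimension one}

Assume the hypotheses of (i). Like $\cA$, the algebra $\cB$ has pure dimension $r+2$ and no $T$-torsion. By the height condition, the part of $\Proj\cB$ over $S_y$ has dimension at most $r-1$. Consequently:
\begin{itemize}
\item[$(*)$] a finitely generated graded $\cB(y)$-module whose sheaf is supported over $S_y$ has Hilbert function $O(n^{r-1})$.
\end{itemize}

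Away from $S$ the algebra $\cB$ is finite over $\cA$. So for every large $q$ the modules
$$\cN_n:=\cA_{n-q}\cB_q\subset\cB_n\qquad(n\geq q)$$
agree with $\cB_n$ away from $S$. Hence $M_n:=\cB_n/\cN_n$ is supported on $S$ and is finite over $T$. We evaluate (\ref{dvr}) for $M_n$.

By the Snake Lemma, $M_n[t]$ is the kernel of $\cN_n/t\cN_n\to\cB_n(y)$. Since it is supported on $S$, the sequence
$$0\to M_n[t]\to H^0_S(\cN_n/t\cN_n)\to H^0_S(\cB_n(y))$$
is exact. The last term has dimension $O(n^{r-1})$ by $(*)$. The module $\cN=\cA\cB_q$ has rank one on each component of $C$, as $\cA_n\subset\cN_n\subset\cB_n$. So Prp.\ \ref{hilbert} gives
\begin{equation}\label{torsion}
\dim M_n[t]=\deg V_y\cdot\frac{n^r}{r!}+O(n^{r-1}).
\end{equation}

Next, if $q$ is large enough in terms of $y$, then
\begin{equation}\label{BR}
\dim M_n/tM_n=e(\cA(y),\cB(y))\cdot\frac{n^r}{r!}+O(n^{r-1}).
\end{equation}
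This is the description of the BR multiplicity by lengths due to Kleiman and Thorup \cite[Sct.\ 5]{KT}; we recall the proof. The module $M_n/tM_n=\cB_n(y)/\cA_{n-q}(y)\cB_q(y)$ has a filtration with quotients $G_{i,n-i}$ for $0\leq i<n-q$, where
$$G_{i,j}:=\cA_i(y)\cB_j(y)/\cA_{i+1}(y)\cB_{j-1}(y).$$
The terms with $i<q$ contribute $O(n^{r-1})$ by $(*)$. The ring $\bigoplus G_{i,j}$ is the bihomogeneous coordinate ring of $D(y)$. So, for large $q$ and all $i,j\geq q$, the dimension of $G_{i,j}$ is given by a polynomial of degree at most $r-1$, whose part of degree $r-1$ is $\int(il_y+jl'_y)^{r-1}[D(y)]/(r-1)!$. Summing over $i$ gives (\ref{BR}), because
$$\sum_{i=0}^n\binom{r-1}{a}i^a(n-i)^{r-1-a}=\frac{n^r}{r}+O(n^{r-1})\qquad(0\leq a\leq r-1).$$

By (\ref{dvr}), (\ref{torsion}) and (\ref{BR}),
$$e(\cA(y),\cB(y))-\deg V_y=\lim_{n\to\infty}\frac{r!}{n^r}\rk_TM_n.$$
Given $y\in U-\{y_0\}$, take $q$ large enough for both $y$ and $y_0$. The right side is then the same at the two points, and (i) follows. \qed

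\section{Jumps of the local volume of the fibers}\label{jumps}

In this section we show that both corrections to the statement in \cite{Ran} are necessary. The first is easily explained.

\begin{remark}\label{quasi}
The LVF fails for quasi-finite $S$. Let $X=\Spec\Bbbk[t,x_1,x_2]$ and $Y=\Spec\Bbbk[t]$. Let $S$ be the union of the line $x_1=x_2=0$ and the hyperbola $tx_1-1=x_2=0$, let $I$ be its ideal, and let $C$ be the blowup of $I$. Then $\cA_n=I^n$ and $H^1_S(\cA_n)=R/I^n$. The restricted local volume is $1$ at $t=0$ and $2$ at every other point, although $D$ has no vertical components.
\end{remark}

We now construct a family in which specialization fails at infinitely many points. Building on work of Lesieutre \cite{Les}, Pan and Shen \cite{PS} showed that the volume of an $\mathbb{R}$-divisor on a family of surfaces can jump on a Zariski dense set. We use a different family of surfaces, with a different divisor jumping at each point. A split projective bundle, as in \cite{Cut86}, gathers these divisors into one sheaf. A cone, as in \cite{Fulger}, turns their sections into local cohomology.

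Let $\Bbbk$ be algebraically closed. Let $E$ be an elliptic curve, let $\xi\in E$ be a nonzero point, and put $Y:=E-\{0\}$. Let $F\to Y$ be the smooth family whose fiber $F_y$ is the blowup of $E\times E$ at $(0,0)$ and $(\xi,y)$. Denote the two exceptional divisors by $e_1$ and $e_2$.

The symmetric line bundles on $E\times E$ form a finitely generated group, since this group maps to the N\'eron--Severi group with finite kernel. So we can choose divisors $L_0,\dots,L_m$ on $F$, very ample over $Y$, that generate a subgroup of $\operatorname{Pic}F$ containing $e_1$, $e_2$ and the pullbacks of all symmetric line bundles. Put $H:=\sum L_k$, and write $\beta L:=\sum\beta_kL_k$ for $\beta\in\ZZ^{m+1}$.

Let $R:=\bigoplus_{j\geq0}H^0(F,jH)$ and $X:=\Spec R$. Let $S\simeq Y$ be the section of vertices. Put
$$C:=\mathbf{Spec}_F\Bigl(\bigoplus_{j\geq0}\cO_F(jH)\Bigr)\times_F\PP\Bigl(\bigoplus_k\cO_F(L_k)\Bigr),$$
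and let $\cL$ be the pullback of the tautological quotient sheaf. Then $C$ is closed in $X\times_Y\PP(\bigoplus\cO_F(L_k))$, so $\cL$ is very ample over $X$. The schemes $X$ and $C$ are integral, $C\to X$ is onto, $\dim X=4$, and $r=m+3$. So we are in the setting of Thm.\ \ref{LVF} (ii).

\begin{proposition}\label{jump}
Suppose that $(\xi,y)$ lies on a one-dimensional abelian subvariety $\Phi$ of $E\times E$. Then
$$\liminf_{n\to\infty}\frac{r!}{n^r}\dim H^1_{S_y}(\cA_n\otimes_Tk(y))>\vol_{C_y}(\cL).$$
\end{proposition}

\begin{proof}
For large $n$ we have $\cA_n=\bigoplus_\alpha\bigoplus_{j\geq0}H^0(F,\alpha L+jH)$, where $\alpha$ runs through the vectors in $\ZZ_{\geq0}^{m+1}$ with sum $n$. This $R$-module is graded by $j$, it vanishes in negative degrees, and its sheaf on $F=\Proj R$ is $\bigoplus_\alpha\cO_F(\alpha L)$. Let $\Lambda_n$ be the set of the vectors $\alpha-j(1,\dots,1)$ with $j>0$; they are pairwise distinct.

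For a graded $R$-module $M$, the module $H^1_S(M)$ is the cokernel of $M\to\bigoplus_{j\in\ZZ}H^0(F,\widetilde M(j))$. Hence $H^1_S(\cA_n)=\bigoplus_{\beta\in\Lambda_n}H^0(F,\beta L)$, and this module has no $T$-torsion. Likewise the part of $H^1_{S_y}(\cA_n\otimes_Tk(y))$ of negative degree is $\bigoplus_{\beta\in\Lambda_n}H^0(F_y,\beta L)$. So it suffices to bound
\begin{equation}\label{difference}
\sum_{\beta\in\Lambda_n}\bigl(h^0(F_y,\beta L)-h^0(F_\eta,\beta L)\bigr)
\end{equation}
from below by a positive multiple of $n^r$. By semicontinuity all of its terms are nonnegative.

Denote the pullback of $\Phi$ to $F$ by $\Phi$ as well, and put $\Psi:=\Phi-e_1-e_2$. As $\Phi$ is symmetric, $\Psi\sim\beta^0L$ for some $\beta^0\in\ZZ^{m+1}$. By hypothesis $\Psi$ is effective on $F_y$.

We claim that $P\cdot\Psi<0$ for some nef divisor $P$ on $F_\eta$. Since $\Phi\neq\{\xi\}\times E$, the point $(\xi,\eta)$ does not lie on $\Phi$. Let $\Phi_1$ and $\Phi_2$ be the strict transforms in $F_\eta$ of $\Phi$ and of its translate through $(\xi,\eta)$. They are disjoint irreducible curves of self-intersection $-1$. Let $\Theta$ be the pullback of an ample divisor on $E\times E$. Put $b:=\Theta\cdot\Phi>0$ and $P:=\Theta+b(\Phi_1+\Phi_2)$. Then $P\cdot\Phi_1=P\cdot\Phi_2=0$, so $P$ is nef. Moreover $P\cdot\Psi=P\cdot(\Phi_1-e_2)=-b$, which proves the claim.

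Fix an integer $w>0$ with $P\cdot(w\Psi+2H)<0$. For an integer $q>0$ consider the vectors
$$\beta=qw\beta^0+\gamma,\qquad\gamma\in\{q,q+1,\dots,2q\}^{m+1}.$$
For each of them $P\cdot\beta L<0$, so $h^0(F_\eta,\beta L)=0$. On the other hand, the class $\beta L-qH$ is effective on $F_y$, so $h^0(F_y,\beta L)\geq h^0(F_y,qH)\geq q^2/2$.

The set $\Lambda_n$ contains every $\beta$ such that $\sum\beta_k\equiv n\pmod{m+1}$ and $\max|\beta_k|\leq n/(2m+2)$; to see this take $j=(n-\sum\beta_k)/(m+1)$. Put $q:=\lfloor\epsilon n\rfloor$ for a small fixed $\epsilon>0$. Then the number of our vectors that lie in $\Lambda_n$ is asymptotic to $q^{m+1}/(m+1)$. Thus, for large $n$, the sum (\ref{difference}) is at least a positive multiple of $n^{m+3}=n^r$.
\end{proof}

\begin{example}\label{counter}
Take $\Bbbk=\mathbb{C}$, and let $\xi$ have infinite order. For $s\geq1$ the point $(\xi,s\xi)$ lies on the graph of multiplication by $s$. By Prp.\ \ref{jump} and (\ref{image}), whichever $\cB$ is chosen, specialization fails at all but finitely many of the points $y=s\xi$. So it fails somewhere on every nonempty Zariski open subset of $Y$.

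Over a countable field the last assertion of Thm.\ \ref{LVF} (ii) says nothing, and specialization can indeed fail almost everywhere. Take $\Bbbk=\overline{\mathbb{F}}_p$, let $E$ be ordinary, and let $\xi$ have order $p$. For any $y$ the group generated by $\xi$ and $y$ is finite. Its $p$-part is cyclic, as is every finite $p$-subgroup of $E(\Bbbk)$, and its prime-to-$p$ part is generated by a multiple of $y$. So the group is cyclic, and $(\xi,y)=(az,a'z)$ for some point $z$ and integers $a\neq0$ and $a'$. Thus $(\xi,y)$ lies on the image of the homomorphism $(a,a')\colon E\to E\times E$. Specialization therefore fails at all but finitely many closed points of $Y$.
\end{example}

\begin{remark}
The example also contradicts \cite[Prp.\ 4.7]{Ran}. The proof of that proposition presupposes that $H^0_{S_y}((\cB_n/\cA_n)\otimes_Tk(y))$ is the fiber of a submodule of $\cB_n/\cA_n$, and such a submodule need not exist. For a single $n$, base change for $H^1_S(\cA_n)$ does hold on a dense open subset of $Y$, by a theorem of Smith \cite{Smith}. What fails is uniformity in $n$, just as in Katzman's example \cite{Katzman} of a local cohomology module with infinitely many associated primes.
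\end{remark}

\end{document}
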